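\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\begin{document}

\noindent Claude. Autonomous unpublished manuscript
\vskip 1cm
\begin{center}
{\bf THE 1-LOOP VACUUM POLARIZATION OF A GRAPHENE-LIKE SLAB\\
OF FINITE THICKNESS IN AN EXTERNAL MAGNETIC FIELD;\\
FROM THE COULOMB TO THE KELDYSH POTENTIAL}
\end{center}
\vskip .5cm

\noindent{\bf Abstract:} I obtain the 1-loop vacuum polarization of Dirac
fermions confined to a slab of arbitrary thickness $2a$, in a perpendicular
magnetic field $B$ of arbitrary strength. The lowest mode of the slab is a
graphene-like fermion. All other modes and all Landau levels are included.
The tensor is exactly $(3+1)$-transverse, and it needs one counterterm,
which depends neither on $B$ nor on $a$. It is described by four positive
susceptibilities. The Dyson equation is solved explicitly for both photon
polarizations. At $a>0$, a strong field does not restore the Coulomb
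potential. The potential becomes uniform across the slab and takes the
Rytova--Keldysh form, logarithmic at short distance, with a screening length
equal to $a$ up to a calculable factor $1+{\cal O}(\alpha)$. For massless
fermions I bound the error at finite $B$, and give the weak-coupling
crossover between the Coulomb, Keldysh and Yukawa potentials in closed form.

\section{Generalities. The model and its framework}

This work deals with the virtual $e^+e^-$ pairs of a layer of thickness $2a$
placed in a perpendicular field $B$, and with their effect on photons that
propagate in the whole space. Machet \cite{Machet} treated this problem by
removing $p_3$ from the electron propagators, restricting the vertices to
the layer, and cutting off the remaining $p_3$ integral at $1/a$. His tensor
is $(3+1)$-transverse at all $B$ only after a $B$-dependent subtraction. He
evaluated the scalar potential at $a\to0$, where it is the Coulomb potential
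divided by $1+\alpha/2$ for $B=0$, and the Coulomb potential itself for
$B\to\infty$. He left open the dependence on $a$, the status of gauge
invariance, and the need for $B$-dependent counterterms. I settle these three
questions for a layer in which his prescription is replaced by boundary
conditions.

Three limiting cases are well understood. At zero thickness, the polarization
and the screened potential in a magnetic field are known
\cite{GGMS,Shizuya,PG,Sobol}; see \cite{IG} for a recent application. At
infinite thickness, a strong field gives rise to Yukawa screening
\cite{SU,MV}. At $B=0$, the polarization has been studied with bag conditions
in a slab \cite{CFL} and in a half-space \cite{FKV}. I know of no calculation
of the tensor and of the dressed propagator that keeps both $a$ and $B$
arbitrary.

The setting is as follows. The metric is Euclidean, the $\gamma$ matrices are
Hermitian, and $\alpha=e^2/4\pi$. As in \cite{Machet}, the Fermi velocity is
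$c=1$, and the temperature and chemical potential vanish. The slab
$0\le z\equiv x_3\le L=2a$ contains two 4-component fields $\psi_1,\psi_2$ of
mass $m$, which obey
\begin{equation}
\psi_2=R\,\psi_1\quad\text{at } z=0 \text{ and } z=L,\qquad R=i\gamma_3\gamma_5 .
\label{bc}
\end{equation}
These are chiral bag conditions for $\psi_1\pm\psi_2$. One has $R=R^\dagger$
and $R^2=1$, and $R$ commutes with $\gamma_0,\gamma_1,\gamma_2$ and
anticommutes with $\gamma_3$. Hence no current crosses the walls. I take
$m>0$, and $m=0$ will mean $m\to0^+$.

I use the notations
\begin{equation}
\begin{split}
&b=|eB|,\quad \hat k=(k_0,k_1,k_2),\quad k=\sqrt{k_1^2+k_2^2},\quad
K=\sqrt{k_0^2+k^2},\quad k_n=\frac{n\pi}{L},\\
&c_0=\frac1{\sqrt L},\qquad c_n(z)=\sqrt{\frac2L}\cos k_nz,\qquad
s_n(z)=\sqrt{\frac2L}\sin k_nz\qquad(n\ge1).
\end{split}
\end{equation}
The index $j$ takes the values $0,1,2$. Sums over indices are written out.

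The paper is organized as follows.

$\bullet$ Section \ref{sec:gen} states the result for $\Pi_{\mu\nu}$,
eqs.~(\ref{gamma2})--(\ref{N}), and shows that it is transverse.

$\bullet$ Section \ref{sec:calc} derives it and proves that the
susceptibilities are positive.

$\bullet$ Section \ref{sec:ren} determines the counterterm.

$\bullet$ Section \ref{sec:dyson} solves the Dyson equation,
eq.~(\ref{green}).

$\bullet$ Section \ref{sec:pot} treats the scalar potential. Its main results
are the strong-field limit (\ref{keldysh}), the error bound (\ref{rate}) and
the crossover (\ref{cross}).

$\bullet$ Section \ref{sec:concl} contains remarks and states the limitations.
Two properties of a theta function are proved in the appendices.

\section{The vacuum polarization $\boldsymbol{\Pi_{\mu\nu}}$ of the slab;
generalities}\label{sec:gen}

\subsection{Unfolding the slab}

I use the folding trick familiar from orbifold field theories \cite{GGH}. For
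$0\le z\le L$, set $\Psi(z)=\psi_1(z)$ and $\Psi(-z)=R\psi_2(z)$. Extend $A_j$
as an even function of $z$ and $A_3$ as an odd one. The external field, being
along $z$, remains uniform. Conditions (\ref{bc}) say that $\Psi$ is
continuous on a circle of length $2L$. By the commutation properties of $R$,
the map $(\psi_1,\psi_2)\mapsto\Psi$ turns the Dirac operator of the slab into
that of one periodic fermion on this circle.

The momenta on the circle are $p_l=l\pi/L$, $l\in\mathbb Z$. Each gives a
planar 4-component fermion of mass $m_l=(m^2+p_l^2)^{1/2}$. The mode $l=0$ is
uniform across the slab and has no $\gamma_3p_3$ term: it is the graphene-like
electron of \cite{Machet}. The other modes have masses larger than $\pi/2a$.

Let $P_\mu=-i\partial_\mu+e(A^{\rm ext}_\mu+A_\mu)$ and
$\sigma_{\mu\nu}=-i\gamma_\mu\gamma_\nu$ for $\mu\neq\nu$. With Schwinger's
proper-time cutoff $\tau=1/\Lambda^2$ \cite{Schwinger}, the 1-loop effective
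action is
\begin{equation}
\Gamma[A]=\frac12\int_\tau^\infty\frac{dt}{t}\,e^{-m^2t}\,{\rm Tr}\,e^{-tH},
\qquad H=\sum_\mu P_\mu^2
+e\sum_{\mu<\nu}\sigma_{\mu\nu}(F^{\rm ext}_{\mu\nu}+F_{\mu\nu}).
\label{gamma}
\end{equation}
Every gauge function on the slab extends to an even, continuous function on
the circle. Therefore $\Gamma$ is gauge invariant for every $\Lambda$, with no
restriction at the walls. Its term linear in $A$ is proportional to
$\int F_{12}$ and vanishes for localized $A$.

\subsection{The four susceptibilities}

Expand $F_{01},F_{02},F_{12}$ on the $c_n$, and $F_{03},F_{13},F_{23}$ on the
$s_n$, with coefficients $F^{(n)}_{\mu\nu}(\hat k)$. I show in section
\ref{sec:calc} that the quadratic part of $\Gamma$ is
\begin{equation}
\Gamma_2=\frac12\int\frac{d^3\hat k}{(2\pi)^3}\sum_n\sum_{\mu<\nu}
\chi^{(n)}_{\mu\nu}(\hat k)\,\big|F^{(n)}_{\mu\nu}(\hat k)\big|^2,
\label{gamma2}
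\end{equation}
where $\chi_{01}=\chi_{02}\equiv\chi_{0\perp}$,
$\chi_{13}=\chi_{23}\equiv\chi_{3\perp}$, and
\begin{equation}
\chi^{(n)}_{\mu\nu}=\frac\alpha\pi\int_\tau^\infty\frac{dt}t\int_0^1du\;
e^{-m^2t-k_0^2G_0-k^2G_\perp}\;W_n\,N_{\mu\nu}.
\label{chi}
\end{equation}
Here $y=bt$, $v=1-2u$, and
\begin{equation}
G_0=tu(1-u),\quad G_\perp=\frac{D}{2b},\quad
D=\frac{\cosh y-\cosh yv}{\sinh y},\quad
S=\frac{\sinh yv}{\sinh y},\quad C=\frac{\cosh yv}{\cosh y}.
\end{equation}
The thickness enters through
\begin{equation}
W_n=\frac{\sqrt{\pi t}}{L}\sum_{l\in\mathbb Z}e^{-t[(1-u)p_l^2+up_{l-n}^2]}
=e^{-k_n^2G_0}\sum_{w\in\mathbb Z}e^{-L^2w^2/t}\cos(2\pi nwu)
\label{W}
\end{equation}
(the second form follows by Poisson summation) and, for $n\geq1$, through
$v_n=-(tk_n^2)^{-1}\partial_u\ln W_n$. Finally,
\begin{equation}
\begin{aligned}
N_{03}&=y\coth y\;(1-v\,v_n), &\qquad N_{0\perp}&=y\coth y\;(C-vS),\\
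N_{3\perp}&=y\coth y\;(C-v_nS), & N_{12}&=2yD/\sinh^2y .
\end{aligned}
\label{N}
\end{equation}

Two checks are immediate. When $L\to\infty$ at fixed $k_n$, only $w=0$
remains and $v_n\to v$; one recovers Tsai's tensor \cite{Tsai} for two
flavors. When only $n=l=0$ is kept, $L\chi_{0\perp}$ and $L\chi_{12}$ are the
form factors of the components $\mu,\nu\le2$ of the tensor $T_{\mu\nu}$ of
\cite{Machet}. In his notation $N_{0\perp}=N_0$ and $N_{12}=N_0+N_2$.

\subsection{Transversality}

Put $e^j_n=c_n$, $e^3_n=is_n$ (with $s_0=0$), and let $k_3$ stand for $k_n$.
With $\chi_{\nu\mu}=\chi_{\mu\nu}$, eq.~(\ref{gamma2}) is equivalent to
\begin{equation}
\begin{split}
&\Pi_{\mu\nu}(\hat k;z,z')=\sum_n e^\mu_n(z)\,\Pi^{(n)}_{\mu\nu}\,e^\nu_n(z')^*,\\
&\Pi^{(n)}_{\mu\mu}=\sum_{\rho\ne\mu}\chi^{(n)}_{\mu\rho}k_\rho^2,\qquad
\Pi^{(n)}_{\mu\nu}=-\chi^{(n)}_{\mu\nu}k_\mu k_\nu\quad(\mu\neq\nu),
\end{split}
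\end{equation}
inside the slab, and $\Pi_{\mu\nu}=0$ outside. Since
$\sum_\mu k_\mu\Pi^{(n)}_{\mu\nu}=0$ and $s_n'=k_nc_n$,
\begin{equation}
\sum_j ik_j\Pi_{j\nu}+\partial_z\Pi_{3\nu}=0,\qquad
\Pi_{3\nu}\big|_{z=0,L}=0 .
\end{equation}
This is the full $(3+1)$ Ward identity, valid for all $a$, $B$ and $\Lambda$.

It also explains the difficulty met in \cite{Machet}, where transversality is
spoiled by $T_{33}$. Two $l=0$ electrons couple only to $n=0$, and the odd
function $A_3$ has no $n=0$ component. The entry $T_{33}$ thus has no
counterpart in the slab. The true $\Pi_{33}$ comes from transitions between
different modes.

\section{Calculation of the unrenormalized
$\boldsymbol{\Pi_{\mu\nu}}$}\label{sec:calc}

The auxiliary problem on the circle is the thermal problem of Alexandre
\cite{Alexandre}, with the axes $0$ and $3$ exchanged and periodic instead of
antiperiodic fermions. I give a direct derivation, in the manner of the
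worldline method \cite{Schubert}, in which no surface term is discarded.

\subsection{First steps}

I choose the gauge $A_3=0$, reached with the gauge function $\int_0^zA_3\,dz$.
The circle is translation invariant, so different momenta do not mix at second
order. By rotation invariance it is enough to take
$A_j=\epsilon_je^{i\theta}+{\rm c.c.}$, with
$\theta=k_0x_0+kx_1+k_nz$. Let
$f_{\mu\nu}=i(k_\mu\epsilon_\nu-k_\nu\epsilon_\mu)$. For
$eA_2^{\rm ext}=bx_1$, the unperturbed operator is
\begin{equation}
H_0=p_0^2+p_3^2+p_1^2+b^2\xi^2+b\,\sigma_{12},\qquad \xi=x_1+p_2/b .
\end{equation}
By Duhamel's formula, the part of ${\rm Tr}\,e^{-tH}$ bilinear in
$\epsilon,\epsilon^*$ is
\begin{equation}
\begin{split}
&e^2\,t\,{\rm Tr}\,e^{-tH_0}\int_0^tds\,
\big\langle V(s)V^\dagger(0)-2|\epsilon|^2\delta(s)\big\rangle,\\
&V=\sum_j\epsilon_j\{P_j,e^{i\theta}\}
+\sum_{\mu<\nu}\sigma_{\mu\nu}f_{\mu\nu}e^{i\theta},
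\end{split}
\label{duhamel}
\end{equation}
where $(P_0,P_1,P_2)=(p_0,p_1,b\xi)$ and $s=ut$. The brackets denote the
average with weight $e^{-tH_0}$, and $\delta$ has period $t$. The trace
factorizes, and I list its factors. A dot means $\partial_s$.

$\ast$ The coordinate $z$ appears only in $e^{\pm ik_nz}$. Its trace per unit
length is $W_n/\sqrt{4\pi t}$. Without insertions, the other coordinates and
the spin give $4y\coth y/(4\pi t)^{3/2}$ per unit volume.

$\ast$ The variables $x_0$ and $\xi$ are Gaussian, with
$\langle\xi(s)\xi(0)\rangle=\cosh yv/(2b\sinh y)$. The mean squares of
$x_0(s)-x_0(0)$ and $\xi(s)-\xi(0)$ are $2G_0$ and $2G_\perp$. The
exponentials thus produce the weight $E=e^{-k_0^2G_0-k^2G_\perp}W_n$, which is
even in $v$. Note that $\dot G_0=v$ and $\dot G_\perp=S$.

$\ast$ The contraction of $2P_j(s)$ with $2P_j(0)$ is $2/t$ for $j=0$, and
$2b\cosh yv/\sinh y$ for $j=1,2$. Together with the term $-2\delta(s)$, these
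are $-\ddot G_0$ and $-\ddot G_\perp$, the derivatives being those of periodic
distributions.

$\ast$ Contraction with the exponentials replaces $2p_0$ by $-k_0v$ and $2p_1$
by $-kS$ at either vertex. It replaces $2b\xi$ by $ikD$ at the vertex $s$, and
by $-ikD$ at the vertex $0$.

$\ast$ For the spin, $\langle\sigma_{12}\rangle=-\tanh y$. The average
$\langle\sigma_{\mu\nu}(s)\sigma_{\mu\nu}(0)\rangle$ is $1$ for $\sigma_{12}$
and $\sigma_{03}$, which commute with $\sigma_{12}$. It is $C$ for the four
other matrices, which anticommute with it. The only other non-zero averages
pair $\sigma_{01}$ with $\sigma_{02}$, or $\sigma_{13}$ with $\sigma_{23}$,
and are proportional to $\sinh yv$.

Every term that mixes $\epsilon_2$ with $\epsilon_0$ or $\epsilon_1$ contains
exactly one of the factors $v$ and $\sinh yv$. It is odd in $v$ and integrates
to zero. Per unit volume, (\ref{duhamel}) therefore equals
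$(\alpha/\pi)\,y\coth y\int_0^1du\,E\,I$, with
\begin{equation}
\begin{split}
I={}&-|\epsilon_0|^2\ddot G_0-(|\epsilon_1|^2+|\epsilon_2|^2)\ddot G_\perp
+|k_0v\,\epsilon_0+kS\,\epsilon_1|^2+|f_{03}|^2\\
&+C\big(|f_{01}|^2+|f_{02}|^2+|f_{13}|^2+|f_{23}|^2\big)
+(1+D^2-2D\tanh y)|f_{12}|^2 .
\end{split}
\end{equation}

\subsection{The integration by parts}

The weight $E$ takes the same value at $u=0$ and $u=1$, and
$\dot E=-(k_0^2v+k^2S+k_n^2v_n)E$. On the circle of proper time,
$-\int\ddot G\,E=\int\dot G\,\dot E$, with no boundary term. This turns $I$
into
\begin{equation}
\begin{split}
&(1-vv_n)|f_{03}|^2+(C-vS)\big(|f_{01}|^2+|f_{02}|^2\big)
+(C-v_nS)\big(|f_{13}|^2+|f_{23}|^2\big)\\
&\qquad+(1-S^2+D^2-2D\tanh y)|f_{12}|^2 .
\end{split}
\end{equation}
Since $1-S^2+D^2=2D\coth y$, the last coefficient is $2D/(\sinh y\cosh y)$.
Multiplying by $y\coth y$ gives the functions (\ref{N}).

The factor $1/2$ of (\ref{gamma}) is compensated by the factor $2$ between the
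lengths of the circle and of the slab. The mean value of $\frac12F_{\mu\nu}^2$
is $|f_{\mu\nu}|^2$. This establishes (\ref{gamma2}) and (\ref{chi}) for
$A_3=0$. Both sides are gauge invariant, so they hold in every gauge.

\subsection{Positivity}

Write $p_l=p+k_n/2$. The sum (\ref{W}) then runs over the lattice
$p\in(\pi/L)(\mathbb Z+n/2)$, with weights proportional to
$e^{-t(p+vk_n/2)^2}$. With averages taken for these weights,
\begin{equation}
v_n=-\frac{2\langle p\rangle}{k_n},\qquad
\frac{\partial v_n}{\partial v}=2t\,\big(\langle p^2\rangle-\langle p\rangle^2\big)>0 .
\end{equation}
Thus $v_n$ is an odd, increasing function of $v$. At $v=\pm1$ the weights are
centered on the lattice point $\mp k_n/2$, so that $v_n=\pm1$ by symmetry.
Hence
\begin{equation}
0\le v\,v_n\le|v|,\qquad 0\le v_nS\le|S| .
\label{vn}
\end{equation}
Moreover $C-|S|=\sinh\big(y(1-|v|)\big)/(\sinh y\cosh y)\ge0$ and $D\geq0$.
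All four functions (\ref{N}) are therefore non-negative, and
\begin{equation}
\varepsilon^{(n)}_{\mu\nu}\equiv1+\chi^{(n)}_{\mu\nu}\ge1
\qquad\text{for all } n,\ \hat k,\ a,\ B,\ \Lambda .
\label{pos}
\end{equation}

\section{Renormalization and the counterterm}\label{sec:ren}

When $t\to0$ at fixed $n$ and $\hat k$, the terms $w\ne0$ of (\ref{W}) are
exponentially small. Each of the four integrands in (\ref{chi}) is then
$1-v^2+{\cal O}(t)$. Since $\int_0^1(1-v^2)\,du=2/3$, each susceptibility is
$(2\alpha/3\pi)\ln\Lambda^2$ plus a term that has a limit as
$\Lambda\to\infty$. All of them are made finite by
\begin{equation}
\Gamma_{\rm c.t.}=-\frac{2\alpha}{3\pi}\ln\frac{\Lambda^2}{\Lambda_0^2}\;
\int_{\rm slab}d^4x\;\frac12\sum_{\mu<\nu}F_{\mu\nu}^2 ,
\end{equation}
where $\Lambda_0$ is a renormalization scale. This is the usual counterterm of
QED with two flavors. Its coefficient depends neither on $B$ nor on $a$.

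Because it is supported in the slab, it renormalizes the permittivity of the
medium, and not the charge $e$ measured in the surrounding vacuum. For the
resummation I keep $\Lambda$ finite, as the bandwidth of the medium, and add
no counterterm. By (\ref{pos}) there is then no Landau pole.

\section{The resummed photon propagator}\label{sec:dyson}

The slab is not translation invariant along $z$, so the chain of bubbles is
not a geometric series in $k_3$. It can nevertheless be summed, by inverting
the sum of the Maxwell action and $\Gamma_2$.

I keep $A_3=0$ and $k_2=0$, take $K>0$, and consider conserved sources with no
current along $z$. They couple to two gauge-invariant fields: $A_2$ (TE) and
$(kA_0-k_0A_1)/K$ (TM). I denote either of them by $\phi$, and its coefficients
on the $c_n$ by $\phi_n$.

In the TM sector there is also the field $\omega=(k_0A_0+kA_1)/K$, which has no
source. Outside the slab it contributes $|\omega'|^2$ and is constant. Inside,
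the $n$th mode contributes
\[
\varepsilon_{0\perp}K^2|\phi_n|^2+\frac{k_n^2}{K^2}\Big(
\varepsilon_{03}|k\phi_n+k_0\omega_n|^2
+\varepsilon_{3\perp}|k\omega_n-k_0\phi_n|^2\Big),
\]
and $\omega_n$ is eliminated by minimization.

For sources in the slab, $\phi$ decays outside like
$e^{-K\,{\rm distance}}$. For both polarizations the action thus reduces to
$\frac12Q$, where
\begin{equation}
Q[\phi]=\sum_{n\ge0}d_n|\phi_n|^2+K\big(|\phi(0)|^2+|\phi(L)|^2\big),
\label{Q}
\end{equation}
\begin{equation}
d_n^{\rm TE}=k_0^2\varepsilon^{(n)}_{0\perp}+k^2\varepsilon^{(n)}_{12}
+k_n^2\varepsilon^{(n)}_{3\perp},\qquad
d_n^{\rm TM}=K^2\varepsilon^{(n)}_{0\perp}
+\frac{k_n^2K^2}{k_0^2/\varepsilon^{(n)}_{3\perp}+k^2/\varepsilon^{(n)}_{03}} .
\label{dn}
\end{equation}
The terms in $k_n^2$ are absent for $n=0$. By (\ref{pos}), $d_n\ge K^2+k_n^2$.
So $Q$ is positive, the sums below converge, and the Dyson equation has a
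unique solution for every $\alpha$.

Since $c_n(L)=(-1)^nc_n(0)$, the even and odd modes decouple. In each sector
the last term of (\ref{Q}) is $2K|\phi(0)|^2$, a perturbation of rank one. The
dressed propagator for $z,z'\in[0,L]$ is therefore
\begin{equation}
\boxed{\;{\cal G}(z,z')=\sum_\pm\left[g_\pm(z,z')
-\frac{2K\,g_\pm(z,0)\,g_\pm(0,z')}{1+2KZ_\pm}\right]\;}
\label{green}
\end{equation}
with
\begin{equation}
g_+(z,z')=\sum_{n\ \rm even}\frac{c_n(z)c_n(z')}{d_n},\qquad
g_-(z,z')=\sum_{n\ \rm odd}\frac{c_n(z)c_n(z')}{d_n},\qquad Z_\pm=g_\pm(0,0).
\end{equation}
If one point is moved out of the slab, ${\cal G}$ is its value at the nearest
wall times $e^{-K\,{\rm distance}}$. The face-to-face reflection and
transmission amplitudes of $\phi$, at imaginary frequency, are
\begin{equation}
2K{\cal G}(0,0)-1=\sum_\pm\frac{2KZ_\pm}{1+2KZ_\pm}-1,\qquad
2K{\cal G}(0,L)=\sum_\pm\frac{\pm2KZ_\pm}{1+2KZ_\pm}.
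\label{rt}
\end{equation}
For $\alpha=0$ one has $2KZ_+=\coth Ka$ and $2KZ_-=\tanh Ka$, and these
amplitudes are $0$ and $e^{-KL}$, as they should be.

Equations (\ref{rt}) have the structure of the specular-reflection theory of
metallic films \cite{JKF}. For Dirac materials, specular reflection combined
with the bulk tensor was adopted as an assumption in \cite{BFKV}. Here the
structure follows from (\ref{bc}), and the kernel differs from the bulk one by
the terms $w\ne0$ of (\ref{W}).

\section{The scalar potential}\label{sec:pot}

A static charge $q$ at $(x_\perp=0,z')$ creates the potential
\begin{equation}
\Phi(x_\perp,z)=q\int\frac{d^2k}{(2\pi)^2}\,e^{i\vec k\cdot\vec x_\perp}\,
{\cal G}(z,z'),
\label{Phi}
\end{equation}
where ${\cal G}$ is the TM propagator at $k_0=0$. From now on $K=k>0$ and
$d_n=k^2\varepsilon^{(n)}_{0\perp}+k_n^2\varepsilon^{(n)}_{03}$. Equations
(\ref{chi}), (\ref{green}) and (\ref{Phi}) give $\Phi$ for all $a$, $B$ and
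$m$.

I take limits at fixed $k$. As $Q$ is larger than its free value,
$|{\cal G}|\le1/2k$. By dominated convergence the limits carry over to $\Phi$
whenever the charge is smeared smoothly in the plane, or the observation point
is outside the slab.

\subsection{Bounds on the coefficients $\boldsymbol{d_n}$}

Let $\overline W_n(t)=\int_0^1W_n\,du$. Appendix \ref{appA} proves the identity
\begin{equation}
k_n^2\int_0^1du\;W_n\,(1-v\,v_n)=-4\,\frac{d\overline W_n}{dt}\qquad(n\geq1).
\label{identity}
\end{equation}
Its left side is positive by (\ref{vn}). For $b>0$ define
\begin{equation}
M^2=\frac{4\alpha b}{\pi},\qquad
J_n=-\int_\tau^\infty dt\,e^{-m^2t}\,\frac{d\overline W_n}{dt}>0\quad(n\ge1),
\qquad J_0=0 .
\end{equation}
$M$ is the photon mass generated by the lowest Landau level of two massless
flavors \cite{SU,MV}. I need four elementary estimates.

$\ast$ By (\ref{W}), $0<W_n\le W_0\le1+\sqrt{\pi t}/L$.

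$\ast$ $0\le G_\perp\le1/2b$, because $0\le D\le\tanh(y/2)$.

$\ast$ $0\le y\coth y-y=2y/(e^{2y}-1)\le\min(1,1/y)$.

$\ast$ Direct integration gives
\begin{equation}
h(y)\equiv\int_0^1N_{0\perp}\,du=\frac{\coth y}{y}-\frac1{\sinh^2y}
\le\min(1,1/y).
\end{equation}
The two bounds on $h$ are equivalent to $\tanh y\le y$ and to
$1-e^{-2y}\le2y$.

It follows that $0\le\chi^{(n)}_{0\perp}\le\eta$, where
\begin{equation}
\eta=\frac\alpha\pi\int_\tau^\infty\frac{dt}t\Big(1+\frac{\sqrt{\pi t}}L\Big)
\min\Big(1,\frac1{bt}\Big)
\le\frac\alpha\pi\Big[1+\max\Big(0,\ln\frac{\Lambda^2}{b}\Big)
+\frac{4\sqrt\pi}{L\sqrt b}\Big].
\end{equation}
In $k_n^2\chi^{(n)}_{03}$, split $y\coth y$ into $y$ and the remainder. By
(\ref{identity}), the first part lies between $M^2J_ne^{-k^2/2b}$ and $M^2J_n$.
The second lies between $0$ and $\eta k_n^2$. Hence
\begin{equation}
k^2+k_n^2+M^2J_n\,e^{-k^2/2b}\;\le\;d_n\;\le\;(1+\eta)(k^2+k_n^2)+M^2J_n .
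\label{dbound}
\end{equation}
For $m=0$, Appendix \ref{appB} shows that
\begin{equation}
J_n=\overline W_n(\tau)\ge\frac1{1+k_n^2/2\Lambda^2},\qquad
\lim_{\Lambda\to\infty}J_n=1\qquad(n\ge1).
\label{Jn}
\end{equation}
The field thus gives a mass to every mode of the potential except the uniform
one.

\subsection{Separating the uniform mode}

Define
\begin{equation}
{\cal G}_{\rm u}=\frac1{2k+Ld_0}
=\frac1{2k\,\big(1+ak\,\varepsilon^{(0)}_{0\perp}\big)} .
\end{equation}
I claim that, for all $z,z'\in[0,L]$ and all values of the parameters,
\begin{equation}
{\cal G}(z,z)\ge{\cal G}_{\rm u},\qquad
\big|{\cal G}(z,z')-{\cal G}_{\rm u}\big|\le\frac8L\sum_{n\ge1}\frac1{d_n}.
\label{flat}
\end{equation}
To see this, write $\phi=\bar\phi+\tilde\phi$, where $\bar\phi$ is the mean of
$\phi$ over the slab. Let
$\beta_\pm=\frac12\big(\tilde\phi(0)\pm\tilde\phi(L)\big)$ and
$\rho=2k\,{\cal G}_{\rm u}\in(0,1)$. Completing the square in (\ref{Q}) gives
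\begin{equation}
Q=\frac{|\bar\phi+\rho\beta_+|^2}{{\cal G}_{\rm u}}+\tilde Q,\qquad
\tilde Q=\sum_{n\ge1}d_n|\phi_n|^2+2k(1-\rho)|\beta_+|^2+2k|\beta_-|^2 .
\end{equation}
Take $\bar\phi+\rho\beta_+$ and the $\phi_n$, $n\geq1$, as independent
variables. Then $\phi(z)=(\bar\phi+\rho\beta_+)+\sum_{n\ge1}\ell_n(z)\phi_n$,
with
\[
\ell_n(z)=c_n(z)-\tfrac\rho2\big(c_n(0)+c_n(L)\big),\qquad \ell_n(z)^2\le8/L .
\]
Therefore
${\cal G}(z,z')={\cal G}_{\rm u}+\langle\ell(z),\tilde Q^{-1}\ell(z')\rangle$.
Since $0<\tilde Q^{-1}\le{\rm diag}(1/d_n)$, the Cauchy--Schwarz inequality
gives (\ref{flat}).

\subsection{The scalar potential at $\boldsymbol{a\to0}$}

As $d_n\ge k_n^2$, the error in (\ref{flat}) is at most $8a/3$. The first form
of (\ref{W}) gives
\begin{equation}
Lk^2\chi^{(0)}_{0\perp}=\sum_{l\in\mathbb Z}\Pi_{\rm 2d}(m_l),\qquad
\Pi_{\rm 2d}(m)=\frac{\alpha k^2}{\sqrt\pi}\int_\tau^\infty\frac{dt}{\sqrt t}
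\int_0^1du\,e^{-m^2t-k^2G_\perp}N_{0\perp}.
\end{equation}
The terms $l\neq0$ add up to at most
$(\alpha/\pi)Lk^2\int_\tau^\infty(dt/t)\int_0^1du\,e^{-k^2G_\perp}N_{0\perp}$.
The inner integral is bounded by $\min(1,1/bt)$ for $b>0$, and by
$\min(1,4/tk^2)$ for $b=0$. These terms are thus ${\cal O}(a\ln\Lambda)$. When
$a\to0$ and $\Lambda\to\infty$ with $a\ln\Lambda\to0$,
\begin{equation}
{\cal G}\to\frac1{2k+\Pi_{\rm 2d}(m)} .
\label{thin}
\end{equation}

This is the known planar result \cite{GGMS,Shizuya,PG}. At $B=m=0$ one has
$\Pi_{\rm 2d}=\pi\alpha k/2$, and the Coulomb potential is divided by
$1+\pi\alpha/4$. In \cite{Machet}, $\Pi_{\rm 2d}$ carries an additional factor
$2/\pi$, which leads to $1+\alpha/2$. That factor is proportional to the
cutoff chosen there for $p_3$. The boundary conditions fix it to be $1$.

\subsection{The scalar potential at $\boldsymbol{B\to\infty}$}

Fix $a>0$, $\alpha>0$ and $m\ge0$. Let $b\to\infty$, with $\Lambda$ bounded
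away from zero and $\Lambda^2/b\to\lambda\in[0,\infty)$. Then, uniformly in
$z,z'\in[0,L]$,
\begin{equation}
\boxed{\;{\cal G}(z,z')\to\frac1{2k\,(1+r_0k)},\qquad
r_0=a\Big[1+\frac\alpha\pi\int_{1/\lambda}^\infty\frac{dy}{y}\,h(y)\Big]\;}
\label{keldysh}
\end{equation}
In particular $r_0=a$ at fixed cutoff, whatever $\alpha$ and $m$. For large
$\lambda$, $r_0=a\,[1+(2\alpha/3\pi)\ln\lambda+{\cal O}(\alpha)]$.

The proof has two steps. First, $J_n$ increases with $\Lambda$ and does not
depend on $b$. By (\ref{dbound}), $d_n\to\infty$ for each $n\ge1$. Since
$1/d_n\le1/k_n^2$, the error in (\ref{flat}) tends to zero by dominated
convergence. Second,
\[
\chi^{(0)}_{0\perp}=\frac\alpha\pi\int_{b/\Lambda^2}^\infty\frac{dy}{y}\,
e^{-m^2y/b}\,W_0\int_0^1du\,e^{-k^2G_\perp}N_{0\perp}.
\]
At fixed $y$, $W_0\to1$ and $G_\perp\to0$. The integrand is bounded by
$(1+\sqrt{\pi y/b}/L)/y^2$, and the lower limit stays away from zero. Dominated
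convergence gives $a\,\varepsilon^{(0)}_{0\perp}\to r_0$, which proves
(\ref{keldysh}).

For $m=0$ there is an explicit bound at finite field, which also covers the
regime $\Lambda^2\gg b$:
\begin{equation}
\big|{\cal G}(z,z')-{\cal G}_{\rm u}\big|\le\frac{8\,e^{k^2/4b}}{M}
=4\sqrt{\frac{\pi}{\alpha b}}\;e^{k^2/4b}
\qquad\text{whenever } M^2\le2\Lambda^2 .
\label{rate}
\end{equation}
Indeed, let $M_k^2=M^2e^{-k^2/2b}$. If $k_n^2\le2\Lambda^2$, (\ref{dbound}) and
(\ref{Jn}) give $d_n\ge k_n^2+M_k^2/2$. Otherwise $d_n\ge k_n^2\ge M_k^2$. In
both cases $d_n\ge(k_n^2+M_k^2)/2$. Comparison with an integral gives
$\sum_{n\ge1}(k_n^2+M_k^2)^{-1}\le L/2M_k$, and (\ref{rate}) follows from
(\ref{flat}).

The Fourier transform of (\ref{keldysh}) is the potential of Rytova and Keldysh
\cite{Rytova,Keldysh},
\begin{equation}
\Phi=\frac q{8r_0}\Big[{\bf H}_0\Big(\frac{x_\perp}{r_0}\Big)
-Y_0\Big(\frac{x_\perp}{r_0}\Big)\Big]\simeq
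\begin{cases}
\dfrac q{4\pi r_0}\Big(\ln\dfrac{2r_0}{x_\perp}-\gamma_E\Big),& x_\perp\ll r_0,\\[3mm]
\dfrac q{4\pi x_\perp},& x_\perp\gg r_0,
\end{cases}
\end{equation}
where ${\bf H}_0$ and $Y_0$ are the Struve and Neumann functions. It is the
same at every depth in the slab, and the $1/x_\perp$ singularity has become a
logarithm. The return to the Coulomb potential found in \cite{Machet} is the
special case $a=0$.

\subsection{The crossover at finite $\boldsymbol B$}

Take $m=0$ and let $\alpha\to0$ at fixed $M$ and $a$, with $\Lambda^2\ge b$ and
$\alpha\ln(\Lambda^2/b)\to0$. Then $b\to\infty$, $\eta\to0$, and $J_n\to1$ for
$n\geq1$. The two sides of (\ref{dbound}) have the same limit:
\begin{equation}
d_0\to k^2,\qquad d_n\to\kappa^2+k_n^2\quad(n\ge1),\qquad\kappa^2=k^2+M^2 .
\end{equation}
The sums $g_\pm$ are dominated by $\sum k_n^{-2}$. They therefore converge to
the even and odd parts of the Neumann Green function of
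$-\partial_z^2+\kappa^2$, with the $n=0$ term corrected. Let $\zeta_<$ and
$\zeta_>$ be the smaller and the larger of $|z-a|$ and $|z'-a|$. One finds
\begin{equation}
\begin{split}
g_+&=\frac{\cosh\kappa(a-\zeta_>)\,\cosh\kappa\zeta_<}{2\kappa\sinh\kappa a}
+\Delta,\qquad \Delta=\frac{M^2}{2ak^2\kappa^2},\\
g_-&={\rm sgn}\big[(z-a)(z'-a)\big]\,
\frac{\cosh\kappa(a-\zeta_>)\,\sinh\kappa\zeta_<}{2\kappa\cosh\kappa a}.
\end{split}
\end{equation}
With (\ref{green}), this gives ${\cal G}$ everywhere in elementary functions.
In the mid-plane,
\begin{equation}
\boxed{\;{\cal G}(a,a)=Z_+-\frac{2kY^2}{1+2kZ_+},\quad
Z_+=\frac{\coth\kappa a}{2\kappa}+\Delta,\quad
Y=\frac1{2\kappa\sinh\kappa a}+\Delta\;}
\label{cross}
\end{equation}
This formula contains three regimes.

$\ast$ For $M\to0$, or $a\to0$, it tends to $1/2k$, the Coulomb potential.

$\ast$ For $M\to\infty$ at fixed $a$, it tends to $1/[2k(1+ak)]$, the Keldysh
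potential.

$\ast$ For $a\to\infty$ at fixed $M$, it tends to $1/2\kappa$. This is the
Yukawa potential $qe^{-Mx_\perp}/4\pi x_\perp$ of QED$_{3+1}$ in a strong field
\cite{SU,MV}.

The crossover can also be seen from outside. The voltage that a distant charge
produces between the two faces is proportional to
${\cal G}(0,0)-{\cal G}(0,L)=2Z_-/(1+2kZ_-)$ at $k\to0$. Here
$Z_-=\tanh(\kappa a)/2\kappa$, so the field reduces this voltage by the factor
\begin{equation}
\frac{\tanh Ma}{Ma},\qquad Ma=2a\sqrt{\frac{\alpha|eB|}{\pi}} .
\end{equation}

\section{Main features of the results, remarks and conclusion}\label{sec:concl}

\subsection{Generalities}

Confining the electrons by boundary conditions removes the ambiguities of the
truncated model. The tensor is $(3+1)$-transverse before any subtraction, the
counterterm is the standard one, and the thin limit has no adjustable
normalization. The calculation stays explicit because $\Pi_{\mu\nu}$ is diagonal
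in $n$, and because the vacuum outside the slab acts only through the two walls.

\subsection{Dimensional reduction}

Machet asked which of two reductions prevails: the reduction to the plane of
the medium, or the reduction to the direction of $B$. In the massless,
weakly coupled slab the answer is set by $Ma$, as (\ref{cross}) shows. For
$Ma\ll1$ the layer is effectively planar. For $Ma\gg1$ each flux tube screens
along its length like a conducting wire, in line with the picture of the lowest
Landau level as a bundle of one-dimensional systems \cite{ZN}.

These wires end at the walls and carry no net charge. They cannot screen the
uniform mode, which is why $J_0=0$ and why a Coulomb tail survives at
$x_\perp\gg a$.

\subsection{Corrections to the Coulomb potential}

Keldysh-type potentials are known for classical anisotropic dielectric films
\cite{Gal}. The new point is that the magnetized Dirac sea drives the response
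along $z$ to infinity while the in-plane permittivity stays finite. A strictly
planar medium also has a screening length, by (\ref{thin}), but it vanishes
like $\alpha/\sqrt b$ at strong field. The length $r_0$ of (\ref{keldysh}) is
never smaller than $a$. The strong-field correction to the Coulomb potential is
therefore of order one at $x_\perp\lesssim a$, however small $\alpha$ is.

\subsection{Conclusion and prospects}

The results hold for the chain of 1-loop bubbles, which is also the
approximation of \cite{Machet}, and for the walls (\ref{bc}). Higher loops,
including the dynamical generation of a mass, are not included. The
finite-thickness effects rely on the modes $l\neq0$. They concern films of a
Dirac material, while a single atomic layer is described by (\ref{thin}).

The following questions remain open:

$\ast$ whether (\ref{keldysh}) holds for other boundary conditions, for which
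the proof of (\ref{vn}) does not apply;

$\ast$ the effects of temperature, doping and a tilted field;

$\ast$ the continuation of (\ref{rt}) to real frequencies above the pair
threshold.

\appendix

\section{Demonstration of eq.~(\ref{identity})}\label{appA}

Write $W_n=X\vartheta$, with $X=e^{-tk_n^2u(1-u)}$ and
$\vartheta=\sum_we^{-L^2w^2/t}\cos(2Lk_nwu)$. Term by term,
$\partial_u^2\vartheta=-4k_n^2t^2\,\partial_t\vartheta$. Also
$\partial_uX=-tk_n^2vX$ and $4u(1-u)=1-v^2$. The definition of $v_n$ then gives
\begin{align*}
k_n^2(1-vv_n)W_n&=X\Big[k_n^2(1-v^2)\vartheta+\frac vt\,\partial_u\vartheta\Big],\\
4\,\partial_tW_n&=X\Big[-k_n^2(1-v^2)\vartheta
-\frac{\partial_u^2\vartheta}{k_n^2t^2}\Big].
\end{align*}
The sum of these two lines is
$-(k_nt)^{-2}\,\partial_u(X\partial_u\vartheta)$. Since $2Lk_n=2\pi n$, the
derivative $\partial_u\vartheta$ vanishes at $u=0$ and $u=1$. Integrating over
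$u$ gives (\ref{identity}).

\section{Demonstration of eq.~(\ref{Jn})}\label{appB}

Let $n\geq1$. In the first form of (\ref{W}), the terms $l=0$ and $l=n$ each
contribute at most $\sqrt{\pi t}/(Ltk_n^2)$ to $\overline W_n$. The sum of the
other terms decreases exponentially as $t\to\infty$. So
$\overline W_n(\infty)=0$, and $J_n=\overline W_n(\tau)$ for $m=0$. The second
form of (\ref{W}) shows that $\overline W_n(\tau)\to1$ as $\tau\to0$.

The function $X$ of Appendix \ref{appA} is convex in $u$, being the exponential
of a convex function. For an integer $r\ne0$, two integrations by parts give
\[
\int_0^1X\cos(2\pi ru)\,du
=\frac1{(2\pi r)^2}\int_0^1\partial_u^2X\,\big(1-\cos2\pi ru\big)\,du\ge0 .
\]
Every term $w\neq0$ thus contributes a non-negative amount to $\overline W_n$.
With $x=tk_n^2/2$,
\[
\overline W_n(t)\ge\int_0^1X\,du\ge2\int_0^{1/2}e^{-2xu}\,du
=\frac{1-e^{-x}}{x}\ge\frac1{1+x}.
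\]
At $t=\tau$ this is the bound (\ref{Jn}).

\end{document}
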